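\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fin}{fin}

\begin{document}

\title{\scshape A short proof of the\\ nearly finitary union theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aigner-Horev, Carmesin and Fr\"ohlich showed that the class of nearly finitary
matroids is closed under union. We give a short proof of their theorem, using only
basic facts about circuits and closure, Zorn's lemma and compactness.

The proof rests on one exchange property, which holds in the union of any two
matroids and serves to verify both non-trivial independence axioms. Neither the
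finite nor the finitary union theorem is needed.
\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{axioms} provide
a theory of infinite matroids in which circuits may be infinite. One of the first
classical theorems to be examined in this theory was the {\sl matroid union
theorem}~\cite{Oxley}. According to that theorem, if $M_1$ and $M_2$ are finite
matroids, then the members of
\begin{equation}\label{eq:union}
\I(M_1\vee M_2):=\{I_1\cup I_2\mid I_1\in\I(M_1),\ I_2\in\I(M_2)\}
\end{equation}
are the independent sets of a matroid $M_1\vee M_2$.

This remains true for \emph{finitary} matroids, those with no infinite circuit, a
result that goes back to Pym and Perfect~\cite{PymPerfect}. Aigner-Horev, Carmesin
and Fr\"ohlich~\cite{union} showed that it fails for infinite matroids in general,
but holds for the following larger class.

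Given a set system $\I$, write $\I^{\fin}$ for the system of those sets all of whose
finite subsets lie in $\I$. For a matroid $M$, the members of $\I(M)^{\fin}$ are the
sets containing no finite circuit, that is, the independent sets of the
\emph{finitarization} of $M$. The matroid $M$ is \emph{nearly finitary} if each
maximal member of $\I(M)^{\fin}$ can be turned into a base of $M$ by deleting
finitely many elements.

\begin{thm}[Nearly finitary union theorem {\cite[Theorem 1.2]{union}}]\label{thm:main}
For any two nearly finitary matroids $M_1$ and $M_2$, the members of
$\I(M_1\vee M_2)$ are the independent sets of a nearly finitary matroid.
\end{thm}

In~\cite{intersection}, this theorem is used to prove the intersection conjecture of
Nash-Williams for pairs consisting of a nearly finitary matroid and the dual of
another. Our aim is to give a simpler proof of Theorem~\ref{thm:main}.

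\subsection{Our results}

We work with the following two properties of a set system $\I$.
\begin{itemize}
\item[(IE)] If $I,J\in\I$ and $P\subseteq J\setminus I$ satisfy $I\cup P\notin\I$,
then there are $x\in P$ and $y\in I\setminus J$ with $(J+y)-x\in\I$.
\item[(NF)] Every $K\in\I^{\fin}$ has a subset $J\in\I$ with $K\setminus J$ finite.
\end{itemize}
Property (NF) is the form in which near finitarity is used in~\cite{union}, and it
passes to unions by a routine compactness argument. The exchange property (IE), in
which $P$ may be infinite, requires no assumption on the matroids.

\begin{pro}\label{pro:exchange}
For all matroids $M_1$ and $M_2$, the system $\I(M_1\vee M_2)$ has property
\emph{(IE)}.
\end{pro}

After that, the matroids $M_1$ and $M_2$ play no further role.

\begin{pro}\label{pro:criterion}
Let $\I$ be a non-empty set system that is closed under subsets and has properties
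\emph{(IE)} and \emph{(NF)}. Then $\I$ is the system of independent sets of a nearly
finitary matroid.
\end{pro}

The only earlier proof of Theorem~\ref{thm:main} known to us is that
of~\cite{union}, to which the numbers in this paragraph and the next refer. It
introduces alternating exchange chains, and shows by induction that a shortest chain
is still a chain after its first exchange has been performed (Lemma~4.5). It then
uses chains with a fixed last element for one exchange property, and chains with a
fixed first element for another (Proposition~4.4 and Corollary~4.7). To find maximal
independent sets, it shows that $\I(M_1\vee M_2)^{\fin}$ defines a matroid. For this
it proves that finitarizations are matroids (Proposition~4.11), as well as the
finitary union theorem (Proposition~4.1). Finally, a counting lemma (Lemma~4.14) in
that matroid shows that a greedy extension terminates. In the proof below, a single
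invariant replaces the analysis of shortest chains, and (IE) replaces both exchange
properties. Moreover, (IE) gives maximality directly, so Propositions~4.1 and~4.11
and Lemma~4.14 have no counterpart here.

Several of our ideas are borrowed. Lemma~\ref{lem:spare} adapts the edge replacement
argument used for the finite tree-packing theorem in~\cite[Section~3.5]{Diestel},
which belongs to the tradition of Edmonds' proof of the matroid partition
theorem~\cite{Edmonds}. The sets that the lemma produces are waves in the sense of
Bowler and Carmesin~\cite{BowlerCarmesin}. From~\cite{union} we keep the use of
compactness, the idea of splicing two representations along a suitable set
(Proposition~4.4), and that of approximating a maximal member of $\I^{\fin}$ by an
extremally chosen member of $\I$ (Lemma~4.15). No result of~\cite{union} is assumed.

\section{Preliminaries}\label{sec:pre}

We follow~\cite{axioms,Oxley} in our terminology, and abbreviate $X\cup\{e\}$ and
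$X\setminus\{e\}$ to $X+e$ and $X-e$. A \emph{matroid} $M$ on a set $E$ is given by
a system $\I=\I(M)$ of subsets of $E$, its \emph{independent} sets, subject to four
axioms.
\begin{itemize}
\item[(I1)] The empty set lies in $\I$.
\item[(I2)] Subsets of members of $\I$ lie in $\I$.
\item[(I3)] If $B$ is a maximal and $J$ a non-maximal member of $\I$, then
$J+y\in\I$ for some $y\in B\setminus J$.
\item[(IM)] For every $X\subseteq E$, each independent subset of $X$ extends to a
maximal independent subset of $X$.
\end{itemize}

A \emph{circuit} is a minimal dependent set. The \emph{closure} $\cl(X)$ of a set
$X$ consists of $X$ and all elements $e$ for which there is a circuit $C$ with
$e\in C\subseteq X+e$. We use three basic facts, valid in every
matroid~\cite{axioms}.
\begin{itemize}
\item[(F1)] Each dependent set contains a circuit.
\item[(F2)] If $X\subseteq\cl(Y)$, then $\cl(X)\subseteq\cl(Y)$.
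\item[(F3)] If $H$ is independent and $H+e$ is not, then $H+e$ contains exactly one
circuit $C$. This circuit contains $e$, and $(H+e)-f$ is independent for every
$f\in C$.
\end{itemize}

Let $\I$ satisfy (I1) and (I2). Then $\I\subseteq\I^{\fin}$, and $\I^{\fin}$ is
closed under unions of chains, so it satisfies (IM) by Zorn's lemma. It follows that
\begin{equation}\label{eq:nf}
\text{$\I(M)$ has property (NF) whenever $M$ is nearly finitary.}
\end{equation}
Indeed, extend $K\in\I(M)^{\fin}$ to a maximal member $K'$ of $\I(M)^{\fin}$, take a
base $B$ of $M$ with $K'\setminus B$ finite, and put $J:=K\cap B$.

\section{Union}\label{sec:union}

This section contains the proof of Theorem~\ref{thm:main}. Fix two matroids $M_1$
and $M_2$. Adding loops to a matroid does not change its independent sets, so we may
assume that they have the same ground set. We write $\cl_i$ for closure in $M_i$. A
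\emph{representation} of a set $J$ is a pair $(J_1,J_2)$ of disjoint sets
$J_i\in\I(M_i)$ whose union is $J$. By (I2), the sets that have a representation are
exactly the members of $\I(M_1\vee M_2)$, and this system satisfies (I1) and (I2).

Besides Propositions~\ref{pro:exchange} and~\ref{pro:criterion}, which are proved in
Sections~\ref{sec:exchange} and~\ref{sec:nearly}, we need only the following lemma,
which is proved in Section~\ref{sec:compact}.

\begin{lem}\label{lem:nf}
If $\I(M_1)$ and $\I(M_2)$ have property \emph{(NF)}, then so does
$\I(M_1\vee M_2)$.
\end{lem}

\subsection{Spare elements and the verification of (IE)}\label{sec:exchange}

Here $M_1$ and $M_2$ are arbitrary and $\I:=\I(M_1\vee M_2)$. We derive
Proposition~\ref{pro:exchange} from a lemma describing what prevents an element from
being added to a member of $\I$.

\begin{lem}\label{lem:spare}
Let $(J_1,J_2)$ be a representation of $J$, and suppose that $J+y\notin\I$. Then
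there is a set $A$ with $y\in A\subseteq J+y$ such that
\begin{itemize}
\item[\emph{(a)}] $(J+y)-x\in\I$ for every $x\in A$; and
\item[\emph{(b)}] $A\subseteq\cl_i(J_i\cap A)$ for $i=1,2$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{position} is a triple $(H_1,H_2,e)$ in which $e\in J+y$ and $(H_1,H_2)$ is a
representation of $(J+y)-e$. We call $e$ its \emph{spare} element. Since
$J+y\notin\I$, the set $H_i+e$ is dependent in $M_i$ for both $i$; let $C_i$ be the
circuit of $M_i$ that it contains. A \emph{move} consists of choosing $i$ and
$f\in C_i-e$, replacing $H_i$ by $(H_i+e)-f$, and making $f$ the spare element. By
(F3), the result is again a position.

Call a position \emph{reachable} if it arises from $(J_1,J_2,y)$ by finitely many
moves, possibly none. Let $A$ be the set of spare elements of reachable positions.
Then $y\in A\subseteq J+y$, and (a) holds.

For (b), fix $i$ and put $S:=\cl_i(J_i\cap A)$. In a reachable position
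$(H_1,H_2,e)$, any element of $C_i-e$ can be made spare by one more move. Hence
$C_i-e\subseteq H_i\cap A$, and so $e\in\cl_i(H_i\cap A)$. By (F2), every reachable
position therefore satisfies
\begin{equation}\label{eq:invariant}
H_i\cap A\subseteq S\quad\Longrightarrow\quad e\in S.
\end{equation}
The inclusion on the left holds for $(J_1,J_2,y)$. By~\eqref{eq:invariant} it is
preserved by every move, since the only element that a move can add to $H_i$ is the
spare one. So it holds in all reachable positions, and~\eqref{eq:invariant} yields
$A\subseteq S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:exchange}]
Let $I$, $J$ and $P$ be as in (IE), and suppose that $(J+y)-x\notin\I$ for all
$x\in P$ and $y\in I\setminus J$. Since $I\in\I$ and $I\cup P\notin\I$, the set $P$
is non-empty. Hence $J+y\notin\I$ for all $y\in I\setminus J$.

Fix representations $(I_1,I_2)$ of $I$ and $(J_1,J_2)$ of $J$. Apply
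Lemma~\ref{lem:spare} to each $y\in I\setminus J$, and let $A$ be the union of the
sets obtained. Then
\[
I\setminus J\subseteq A,\qquad P\cap A=\emptyset,\qquad
A\subseteq\cl_i(J_i\cap A)\quad(i=1,2),
\]
where the second statement comes from (a) and the third from (b). Put
\[
L_i:=(I_i\cap A)\cup(J_i\setminus A)\qquad(i=1,2).
\]
By the first two statements, $L_1\cup L_2=(I\cap A)\cup(J\setminus A)$ contains
$I\cup P$, which is not in $\I$. So for some $i$ the set $L_i$ is dependent in
$M_i$, and by (F1) it contains a circuit $C$ of $M_i$.

As $I_i$ is independent, $C$ has an element $z\in J_i\setminus A$. Then
$J_i\cap A\subseteq J_i-z$, and the third statement gives
\[
C-z\subseteq A\cup(J_i-z)\subseteq\cl_i(J_i-z).
\]
By (F2) we obtain $z\in\cl_i(C-z)\subseteq\cl_i(J_i-z)$, which contradicts the
independence of $J_i$.
\end{proof}

\subsection{Compactness and the verification of (NF)}\label{sec:compact}

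For Lemma~\ref{lem:nf} we use Tychonoff's theorem, in the form that $\{1,2\}^K$ is
compact in the product topology for every set $K$.

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Let $K\in\I(M_1\vee M_2)^{\fin}$. For finite $F\subseteq K$, put
\[
Z_F:=\{c\in\{1,2\}^K\mid F\cap c^{-1}(i)\in\I(M_i)\text{ for }i=1,2\}.
\]
This set is non-empty because $F$ has a representation, and closed because
membership depends only on the values of $c$ on $F$. Since
$Z_{F\cup F'}\subseteq Z_F\cap Z_{F'}$, compactness gives a map $c$ lying in every
$Z_F$. Then $c^{-1}(i)\in\I(M_i)^{\fin}$ for both $i$, so $c^{-1}(i)$ has a cofinite
subset $J_i\in\I(M_i)$. Now $J_1\cup J_2$ is a cofinite subset of $K$ that lies in
$\I(M_1\vee M_2)$.
\end{proof}

\subsection{Nearly finitary matroid union}\label{sec:nearly}

It remains to obtain the matroid axioms from (IE) and (NF).

\begin{proof}[Proof of Proposition~\ref{pro:criterion}]
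Let $E$ be the ground set. Axioms (I1) and (I2) hold by assumption. Applying (IE) to
the sets $F$ and $J+x$, with $P=\{x\}$, gives the following.
\begin{equation}\label{eq:augment}
\begin{minipage}[c]{0.8\textwidth}
If $F,J\in\I$ and $x\in E\setminus J$ satisfy $J+x\in\I$ and $F+x\notin\I$, then
$J+y\in\I$ for some $y\in F\setminus J$.
\end{minipage}
\end{equation}

For (I3), let $B$ be maximal and $J$ non-maximal in $\I$, and pick $x\notin J$ with
$J+x\in\I$. If $x\in B$, take $y:=x$. Otherwise $B+x\notin\I$,
and~\eqref{eq:augment} applies with $F=B$.

For (IM), let $I\in\I$ and $I\subseteq X\subseteq E$. Let $K$ be any member of
$\I^{\fin}$ that is maximal subject to $I\subseteq K\subseteq X$; there is one by
Zorn's lemma. Choose $J\in\I$ with $J\subseteq K$ so as to minimize
\begin{equation}\label{eq:sum}
|K\setminus J|+|I\setminus J|.
\end{equation}
By (NF) and $I\subseteq K$, the minimum is finite. Consequently,
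\begin{equation}\label{eq:maximal}
\text{$J$ is maximal among the members of $\I$ contained in $K$.}
\end{equation}
We show that $J$ contains $I$, and that it is maximal even among the members of $\I$
contained in $X$.

Suppose that $I\not\subseteq J$. Then $I\cup J\notin\I$ by~\eqref{eq:maximal}. So
(IE), with $P=J\setminus I$, gives $x\in J\setminus I$ and $y\in I\setminus J$ with
$(J+y)-x\in\I$. This set is contained in $K$. Passing to it leaves the first term
of~\eqref{eq:sum} unchanged and lowers the second, contrary to the choice of $J$.

Suppose next that $J+x\in\I$ for some $x\in X\setminus J$. Then $x\notin K$
by~\eqref{eq:maximal}. By the maximality of $K$, there is a finite $F\subseteq K$
with $F+x\notin\I$. As $K\in\I^{\fin}$, we have $F\in\I$. Now~\eqref{eq:augment}
gives $y\in F\setminus J\subseteq K\setminus J$ with $J+y\in\I$, contrary
to~\eqref{eq:maximal}.

Thus (IM) holds, and $\I$ defines a matroid. For $I=\emptyset$ and $X=E$, the
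argument shows that every maximal member $K$ of $\I^{\fin}$ contains a base $J$ with
$K\setminus J$ finite. Hence this matroid is nearly finitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system $\I(M_1\vee M_2)$ satisfies (I1) and (I2). It has property (IE) by
Proposition~\ref{pro:exchange}, and property (NF) by~\eqref{eq:nf} and
Lemma~\ref{lem:nf}. The theorem follows from Proposition~\ref{pro:criterion}.
\end{proof}

\noindent
\textbf{Remark.}
The case $|P|=1$ of Proposition~\ref{pro:exchange} is~\cite[Corollary~4.6]{union},
and the case $|I\setminus J|=1$ gives~\cite[Corollary~4.7]{union}. In
Proposition~\ref{pro:criterion} it would not suffice to assume (IE) for finite sets
$P$ only. To see this, let $\I$ consist of all subsets of $\N$ and all finite
subsets of $\N+\infty$. This system satisfies (NF), and it satisfies (IE) for finite
$P$, but no maximal member of it contains $\infty$.

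\end{document}
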